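# Mollification almost decreases the Möbius energy: a short proof of Blatt's approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blatt answered a question of He by showing that the mollifications of a unit-speed curve of finite Möbius energy converge to it in $W^{3/2,2}$ and in energy. We give a short, self-contained proof. Two applications of Jensen's inequality show that mollification increases the energy by at most an explicit factor, which tends to $1$. Fatou's lemma gives the matching lower bound. No uniform integrability argument is needed.

## 1. The theorem, earlier proofs, and what is new

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $\rho$. The Möbius energy [O] of a Lipschitz curve $f:\mathbb T\to\mathbb R^n$ is
$$
E(f)=\iint_{\mathbb T^2}\left(\frac1{|f(x)-f(y)|^2}-\frac1{d_f(x,y)^2}\right)|f'(x)|\,|f'(y)|\,dx\,dy ,
$$
where $d_f(x,y)$ is the length of the shorter arc of $f$ between $x$ and $y$. The integrand is nonnegative. The Hilbert space $W^{3/2,2}$ has the norm
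$$
\|f\|^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2+[f']^2,\qquad
[v]^2=\iint_{\mathbb T^2}\frac{|v(x)-v(y)|^2}{\rho(x,y)^2}\,dx\,dy .
$$
A function $v$ is in VMO if its mean oscillation $|B|^{-1}\int_B|v-v_B|$ over intervals $B$ tends to $0$ uniformly as $|B|\to0$. Here $v_B$ is the mean of $v$ over $B$.

Fix a smooth $\eta\ge0$ that vanishes outside $(-1,1)$ and has integral $1$. Put $\eta_\varepsilon(z)=\varepsilon^{-1}\eta(z/\varepsilon)$ and $\gamma_\varepsilon=\gamma*\eta_\varepsilon$.

**Theorem 1** (Blatt [B2]). *Let $\gamma:\mathbb T\to\mathbb R^n$ be Lipschitz with $|\gamma'|=1$ a.e. The following hold as $\varepsilon\to0$.*

**(a)** *If $\gamma'\in\mathrm{VMO}$, then $|\gamma_\varepsilon'|\to1$ uniformly. In particular, $\gamma_\varepsilon$ is regular for small $\varepsilon$.*

**(b)** *If $E(\gamma)<\infty$, then $\gamma_\varepsilon$ is a smooth regular embedded curve for small $\varepsilon$. Moreover, $\gamma_\varepsilon\to\gamma$ in $W^{3/2,2}$ and $E(\gamma_\varepsilon)\to E(\gamma)$.*

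**(c)** *Suppose $\gamma\in W^{3/2,2}$, as is the case in (b). Let $L_\varepsilon$ be the length of $\gamma_\varepsilon$, and let $\tilde\gamma_\varepsilon$ be the arc-length parametrization of $\gamma_\varepsilon/L_\varepsilon$ starting at $\gamma_\varepsilon(0)/L_\varepsilon$. Then $\tilde\gamma_\varepsilon\to\gamma$ in $W^{3/2,2}$.*

These are Theorems 1.1, 1.3 and 1.2 of the arXiv version of [B2]. The hypothesis of (c), which is necessary, is implicit there. The main statement is (b), which answers a question of He [H].

### Earlier proofs

The proofs of (b) known to me are Blatt's and the more detailed one of Blatt, Ishizeki and Nagasawa [BIN, Section 3], which also allows nonconstant speed. They start from the fact that a unit-speed curve of finite energy is bi-Lipschitz [O, FHW] and lies in $W^{3/2,2}$ [B1]. After bounding the speed of $\gamma_\varepsilon$ from below, the argument has four further steps:

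1. Obtain a bi-Lipschitz bound for $\gamma_\varepsilon$, uniform in $\varepsilon$. In [BIN] this uses oscillation estimates at small scales and compactness at large scales.
2. Dominate the energy density by an auxiliary double average of difference quotients of $\gamma_\varepsilon'$.
3. Prove that these auxiliary functions converge in $L^1$.
4. Deduce uniform integrability and apply Vitali's theorem.

Blatt's proof of (c) is a second uniform integrability argument.

### What is new

We replace all four steps by the following inequality, which to my knowledge is new. Its proof consists of the three estimates (2), (3) and (4) below and treats all scales at once.

**Proposition 2.** *Let $\gamma:\mathbb T\to\mathbb R^n$ be Lipschitz with $|\gamma'|=1$ a.e., and suppose that $\rho(x,y)\le K|\gamma(x)-\gamma(y)|$ for all $x,y$. Given $\varepsilon>0$, put*
$$
m=\min|\gamma_\varepsilon'|,\qquad \theta=1-K^2(1-m^2).
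$$
*If $\theta>0$, then $\gamma_\varepsilon$ is regular and embedded, and*
$$
E(\gamma_\varepsilon)\le\frac{E(\gamma)}{\theta m^2}.
$$

Part (c) is proved in the same spirit: a norm bound with constant tending to $1$ turns weak convergence into strong convergence.

The remaining ingredients are classical. They are credited and proved in full in Section 3, so the proof of Theorem 1 quotes only textbook analysis. Section 5 contains two complements that are not needed for Theorem 1.

### Notation

Write $u=\gamma'$ and $u_\varepsilon=\gamma_\varepsilon'=u*\eta_\varepsilon$, so that $|u_\varepsilon|\le1$. We write pairs of points as $(x,x+h)$, with $(x,h)\in\Omega=\mathbb T\times(0,\frac12]$, and set
$$
c=|\gamma(x+h)-\gamma(x)|,\qquad
c_\varepsilon=|\gamma_\varepsilon(x+h)-\gamma_\varepsilon(x)|,\qquad
d_\varepsilon=d_{\gamma_\varepsilon}(x,x+h).
$$
Let $e$ and $e_\varepsilon$ be the energy integrands of $\gamma$ and $\gamma_\varepsilon$, viewed as functions on $\Omega$. By symmetry, $E(\gamma)=2\int_\Omega e$ and $E(\gamma_\varepsilon)=2\int_\Omega e_\varepsilon$. Since $\gamma$ has unit speed, $e=c^{-2}-h^{-2}$.

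Brackets denote mollification in $x$:
$$
\langle F\rangle(x,h)=\int F(x-z,h)\,\eta_\varepsilon(z)\,dz .
$$
This operation preserves integrals over $\Omega$.

Finally, for $v\in L^2(\mathbb T,\mathbb R^n)$ put
$$
V_v(x,h)=\frac12\int_0^h\!\!\int_0^h|v(x+s)-v(x+t)|^2\,ds\,dt
=h\int_x^{x+h}|v|^2-\left|\int_x^{x+h}v\right|^2. \tag{1}
$$
The second equality follows by expanding the square. In particular, $V_u=h^2-c^2$.

Identity (1) is standard in this subject [B1, BRS]. We shall also use the convexity of $e$ as a function of $c^2$, which was used in [ACFGH] to show that circles minimize the energy.

## 2. Proof of Proposition 2

Since $K\ge1$ and $m\le1$, we have $m^2\ge\theta>0$. So $\gamma_\varepsilon$ is regular.

By the Cauchy–Schwarz inequality, $d_\varepsilon^2\le h\int_x^{x+h}|u_\varepsilon|^2$. By Jensen's inequality applied to the double integral in (1), $V_{u_\varepsilon}\le\langle V_u\rangle$. Hence
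$$
d_\varepsilon^2-c_\varepsilon^2\;\le\;V_{u_\varepsilon}\;\le\;\langle V_u\rangle\;=\;h^2-\langle c^2\rangle. \tag{2}
$$

Both arcs of $\gamma_\varepsilon$ between $x$ and $x+h$ have length at least $mh$, so $d_\varepsilon\ge mh$. Also $h^2\le K^2\langle c^2\rangle$. Rearranging (2) therefore gives
$$
c_\varepsilon^2\;\ge\;\langle c^2\rangle-(1-m^2)h^2\;\ge\;\theta\langle c^2\rangle\;>\;0. \tag{3}
$$
So $\gamma_\varepsilon$ is embedded.

Now (2) bounds the numerator of the energy density, while (3) and $d_\varepsilon\ge mh$ bound its denominator. Since $|u_\varepsilon|\le1$,
$$
e_\varepsilon\;\le\;\frac{d_\varepsilon^2-c_\varepsilon^2}{c_\varepsilon^2\,d_\varepsilon^2}
\;\le\;\frac{h^2-\langle c^2\rangle}{\theta\langle c^2\rangle\,m^2h^2}
\;=\;\frac1{\theta m^2}\left(\frac1{\langle c^2\rangle}-\frac1{h^2}\right)
\;\le\;\frac{\langle e\rangle}{\theta m^2}. \tag{4}
$$
The last step is Jensen's inequality for $t\mapsto1/t$. Integrating over $\Omega$ completes the proof. ∎

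## 3. Two classical lemmas

The first assertion of the next lemma goes back to [O, FHW], and the second to [B1]. The proofs follow the usual lines; compare [MW, Section 2.2].

**Lemma 3.** *Let $\gamma$ have unit speed and finite energy. Then $h\le Kc$ on $\Omega$ for some finite $K$, and $[u]<\infty$.*

*Proof.* Fix $(x,h)\in\Omega$, and take $s,t>0$ with $r=s+t<h/2$. The points of $\gamma$ with parameters $x+s$ and $x+h-t$ are at most $c+r$ apart in space and at least $h/2$ apart along the curve. Integrating over these pairs only gives
$$
E(\gamma)\ge\int_0^{h/2}\left(\frac1{(c+r)^2}-\frac4{h^2}\right)r\,dr
=\int_0^{1/2}\frac{r\,dr}{(c/h+r)^2}-\frac12 .
$$
As $c/h$ decreases to $0$, the last integral increases to $\int_0^{1/2}dr/r=\infty$. So $c/h$ is bounded away from $0$ on $\Omega$.

Next let $g(w)=\int_{\mathbb T}|u(x+w)-u(x)|^2\,dx$, so that $[u]^2=2\int_0^{1/2}g(w)w^{-2}\,dw$. By (1) and Fubini's theorem,
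$$
\int_{\mathbb T}V_u(x,h)\,dx=\int_0^h(h-w)\,g(w)\,dw. \tag{5}
$$
Since $e=V_u/(c^2h^2)\ge V_u/h^4$, it follows that
$$
\frac{E(\gamma)}2\ge\int_0^{1/4}g(w)\int_w^{2w}\frac{h-w}{h^4}\,dh\,dw
=\frac1{12}\int_0^{1/4}\frac{g(w)}{w^2}\,dw .
$$
As $g\le4$, we obtain $[u]^2\le12E(\gamma)+16$. ∎

The second lemma says that local averages of a sphere-valued VMO map stay close to the sphere. This observation goes back to Schoen and Uhlenbeck [SU] in the Sobolev setting and to Brezis and Nirenberg [BN] for VMO.

**Lemma 4.** *Let $|u|=1$ a.e. If $u\in\mathrm{VMO}$ or $[u]<\infty$, then $|u_\varepsilon|\to1$ uniformly.*

*Proof.* Let $\varepsilon<\frac14$, $B=(x-\varepsilon,x+\varepsilon)$ and $M=\max\eta$. For a.e. $s$ we have $1-|u_\varepsilon(x)|\le|u(s)-u_\varepsilon(x)|$. Averaging over $s\in B$ and using $\eta_\varepsilon\le 2M/|B|$ gives
$$
0\le1-|u_\varepsilon(x)|\le 2M\cdot\frac1{|B|^2}\iint_{B\times B}|u(s)-u(t)|\,ds\,dt .
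$$
The double mean on the right is at most twice the mean oscillation of $u$ over $B$. This settles the VMO case.

By the Cauchy–Schwarz inequality, the square of the double mean is also at most
$$
\iint_{B\times B}\frac{|u(s)-u(t)|^2}{\rho(s,t)^2}\,ds\,dt. \tag{6}
$$
If $[u]<\infty$, this tends to $0$ uniformly as $|B|\to0$, by absolute continuity of the integral. ∎

## 4. Proof of Theorem 1

**Part (a)** is contained in Lemma 4.

**Part (b).** By Lemma 3, $[u]<\infty$. Equivalently, the function $F(x,h)=(u(x+h)-u(x))/h$ lies in $L^2(\Omega)$. The corresponding function for $u_\varepsilon$ is $\langle F\rangle$. Mollifications converge in $L^2$, by continuity of translations. Applying this to $\gamma$, $u$ and $F$ gives
$$
\gamma_\varepsilon\to\gamma\quad\text{in }W^{3/2,2}. \tag{7}
$$

Lemma 3 also supplies the constant $K$ for Proposition 2. By Lemma 4, $m\to1$, and hence $\theta\to1$. So $\gamma_\varepsilon$ is regular and embedded for small $\varepsilon$, and
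$$
\limsup_{\varepsilon\to0}E(\gamma_\varepsilon)\le E(\gamma).
$$

Conversely, $c_\varepsilon\to c>0$, $mh\le d_\varepsilon\le h$, and $|u_\varepsilon|\to1$. Thus $e_\varepsilon\to e$ pointwise, and Fatou's lemma gives
$$
E(\gamma)\le\liminf_{\varepsilon\to0}E(\gamma_\varepsilon).
$$

**Part (c).** Lemma 4 and (7) require only $[u]<\infty$, so both apply. For small $\varepsilon$, the map $\sigma(x)=L_\varepsilon^{-1}\int_0^x|u_\varepsilon|$ is a diffeomorphism of $\mathbb T$, and
$$
\tilde\gamma_\varepsilon\circ\sigma=\frac{\gamma_\varepsilon}{L_\varepsilon},\qquad
\tilde\gamma_\varepsilon'\circ\sigma=\frac{u_\varepsilon}{|u_\varepsilon|},\qquad
\rho(\sigma(x),\sigma(y))=\frac{d_{\gamma_\varepsilon}(x,y)}{L_\varepsilon}.
$$
Since $L_\varepsilon\to1$ and $\sigma\to\mathrm{id}$ uniformly, $\tilde\gamma_\varepsilon\to\gamma$ uniformly.

Any nonzero vectors $a,b$ satisfy
$$
|a|\,|b|\left|\frac a{|a|}-\frac b{|b|}\right|^2=2|a|\,|b|-2\,a\cdot b\le|a-b|^2. \tag{8}
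$$
Changing variables by $\sigma$, and then using (8) and $d_{\gamma_\varepsilon}\ge m\rho$, we get
$$
[\tilde\gamma_\varepsilon']^2\le\iint_{\mathbb T^2}\frac{|u_\varepsilon(x)-u_\varepsilon(y)|^2}{d_{\gamma_\varepsilon}(x,y)^2}\,dx\,dy\le\frac{[u_\varepsilon]^2}{m^2}\longrightarrow[u]^2 .
$$
Also $\|\tilde\gamma_\varepsilon'\|_{L^2}=1=\|\gamma'\|_{L^2}$. Hence $\limsup\|\tilde\gamma_\varepsilon\|\le\|\gamma\|$.

The curves $\tilde\gamma_\varepsilon$ are thus bounded in the Hilbert space $W^{3/2,2}$ and converge uniformly to $\gamma$, so they converge weakly to $\gamma$. Therefore
$$
\limsup_{\varepsilon\to0}\|\tilde\gamma_\varepsilon-\gamma\|^2=\limsup_{\varepsilon\to0}\|\tilde\gamma_\varepsilon\|^2-\|\gamma\|^2\le0 .
$$
This completes the proof of Theorem 1. ∎

## 5. Two complements

### The Ishizeki–Nagasawa decomposition

For curves of finite energy one has $E=E^1+E^2+4$ [IN], where
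$$
E^1(f)=\iint_{\mathbb T^2}\frac{|\tau(x)-\tau(y)|^2}{2|f(x)-f(y)|^2}\,|f'(x)|\,|f'(y)|\,dx\,dy,\qquad \tau=\frac{f'}{|f'|}.
$$
Blatt [B2] also shows that both parts converge in the situation of (b). This follows from (3) as well.

Put $\Delta u=u(x+h)-u(x)$. By (8), (3) and the Cauchy–Schwarz inequality, the integrand of $E^1(\gamma_\varepsilon)$ is at most
$$
\frac{|\langle\Delta u\rangle|^2}{2\theta\langle c^2\rangle}\le\frac1\theta\left\langle\frac{|\Delta u|^2}{2c^2}\right\rangle .
$$
So $E^1(\gamma_\varepsilon)\le E^1(\gamma)/\theta$, and $E^1(\gamma)$ is finite by Lemma 3. Since $u_\varepsilon\to u$ a.e., Fatou's lemma now gives $E^1(\gamma_\varepsilon)\to E^1(\gamma)$. By subtraction, $E^2(\gamma_\varepsilon)\to E^2(\gamma)$.

### Nonconstant speed

The inequality $V_{u_\varepsilon}\le\langle V_u\rangle$ also yields the extension in [BIN, Theorem 3.1]: *the conclusions of (b) hold for every injective Lipschitz curve $\gamma\in W^{3/2,2}$ with $\operatorname{ess\,inf}|\gamma'|>0$.*

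Scale so that $|u|\le1$. The proof of (7) is unchanged. Since the integral (6) is uniformly small on short intervals, $V_u/h^2\to0$ uniformly as $h\to0$. By (1), $c/h$ is therefore bounded below for small $h$. Injectivity and compactness then give $h\le Kc$ on all of $\Omega$.

For the same reason, the variance
$$
\langle|u|^2\rangle(x)-|u_\varepsilon(x)|^2=\frac12\iint|u(s)-u(t)|^2\,\eta_\varepsilon(x-s)\,\eta_\varepsilon(x-t)\,ds\,dt
$$
has maximum $\delta_\varepsilon\to0$, since it is at most $2M^2$ times (6). Hence, for small $\varepsilon$,
$$
c_\varepsilon^2=h\int_x^{x+h}|u_\varepsilon|^2-V_{u_\varepsilon}\ge\langle c^2\rangle-\delta_\varepsilon h^2\ge\frac{h^2}{2K^2}.
$$
So $\gamma_\varepsilon$ is regular and embedded, and
$$
0\le e_\varepsilon\le V_{u_\varepsilon}/c_\varepsilon^4\le4K^4\langle V_u/h^4\rangle .
$$
By (5) and the identity $\int_w^\infty(h-w)h^{-4}\,dh=1/(6w^2)$, the function $V_u/h^4$ is integrable on $\Omega$. Its mollifications therefore converge in $L^1$. Also $e_\varepsilon\to e$ a.e., because $u_\varepsilon\to u$ a.e. and in $L^1$. Dominated convergence, in the form with $L^1$-convergent majorants, gives $E(\gamma_\varepsilon)\to E(\gamma)$.
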